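\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{comm}[subsection]{Comments}

\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\hr}[1]{\mathscr H(#1)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\An}{\mathscr A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spa}{Spa}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Automatic moderate growth in non-archimedean geometry}
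\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ducros, an analytic function on a Zariski-open subset of a reduced non-archimedean space is meromorphic as soon as its zero-locus extends to the ambient space. We generalize this result, in the form of a growth estimate, to domains defined by strict and non-strict inequalities in quasi-affinoid spaces. As a corollary we answer positively a question of Achinger: an analytic function on the generic fiber of a quasi-compact special formal scheme is bounded if its zero-locus comes from a closed formal subscheme. The proof rests on a Jensen formula which computes the growth of an arbitrary function from its zeros on finitely many fixed curves. We also show that Ducros's theorem holds without a ground field, for Tate rings with a reduced excellent ring of definition.
\end{abstract}

\maketitle

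\section{Introduction}

This text generalizes the following theorem of Ducros \cite[Thm.~1.1]{Duc24}: an analytic function $f$ on a Zariski-open subset $U$ of a reduced Berkovich space $X$ is meromorphic on $X$ if its zero-locus is the trace on $U$ of a Zariski-closed subset of $X$. When $X$ is affinoid and $U=\{h\neq0\}$, this amounts, by Riemann's extension theorem, to the boundedness of $h^Nf$ for some $N$.

We allow $U$ to be defined by inequalities, and $X$ to be \emph{quasi-affinoid} in the sense of Lipshitz and Robinson (see \ref{qa}). Strictly affinoid spaces and generic fibers of affine special formal schemes are quasi-affinoid. Throughout, $k$ is a complete, non-trivially valued non-archimedean field of any characteristic.

\begin{theo}\label{main}
Let $A$ be a quasi-affinoid $k$-algebra and let $X$ be the associated analytic space. Choose finitely many elements $g_i,h_i$ of $A$ and symbols $\bowtie_i\in\{<,\leq\}$. Set $h=\prod h_i$ and
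\[U=\{x\in X:\ h(x)\neq0\ \text{and}\ \abs{g_i(x)}\bowtie_i\abs{h_i(x)}\ \text{for all }i\}.\]
Call $f\in\OO(U)$ \emph{moderate} if $h^Nf$ is bounded on $U$ for some $N\geq0$. Each of the following conditions implies that $f$ is moderate:
\begin{enumerate}[\upshape(a)]
\item The zero-locus of $f$ is $V(J)\cap U$ for an ideal $J$ of $A$ (e.g., $f$ is invertible).
\item The function $f$ divides in $\OO(U)$ a moderate function whose zero-locus is nowhere dense.
\end{enumerate}
\end{theo}

\begin{comm}
Ducros's theorem is the case where $X$ is affinoid and $g_i=0$. This includes non-strict spaces and trivially valued fields, because boundedness can be checked after a ground field extension. Our proof does not use that theorem.

When $h_i=1$, moderate means bounded. Thus, over any $k$, every invertible function on a formal fiber of a strictly affinoid space is bounded above and below, whatever the singularities. The same holds on the tube of any locally closed subset of the special fiber of a formal $k^\circ$-scheme of finite presentation.
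\end{comm}

\begin{coro}\label{cor}
Assume that $k$ is discretely valued. Let $\mathfrak X$ be a quasi-compact special formal scheme over $k^\circ$ \cite[\S1]{Ber96} with reduced generic fiber, and let $f\in\OO(\mathfrak X_\eta)$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item The function $f$ comes from $\OO(\mathfrak X)\otimes_{k^\circ}k$.
\item The function $f$ is bounded.
\item The zero-locus of $f$ is $\mathfrak Y_\eta$ for a closed formal subscheme $\mathfrak Y$ of $\mathfrak X$.
\end{enumerate}
Implication \textup{(iii)}$\Rightarrow$\textup{(ii)} holds without the reducedness assumption.
\end{coro}

\begin{comm}
Implication (iii)$\Rightarrow$(ii) was suggested by Achinger and left open in \cite[Remark 1.8]{Duc24}. If $\mathfrak X$ is not quasi-compact it has to be read locally on $\mathfrak X$, as infinite disjoint unions show. The equivalence of (i) and (ii) is due to de Jong and to Kappen and Martin, see Proposition \ref{extension}.

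The space $\mathfrak X_\eta$ is Zariski-open in an analytic adic space which in mixed characteristic does not live over a field. Louren\c co \cite{Lou} took this point of view, and proved Riemann's extension theorems for such \emph{pseudorigid} spaces. It suggests a second generalization of Ducros's theorem, which covers all reduced pseudorigid spaces as well as rings such as $\Z(\!(t)\!)\langle T\rangle$.
\end{comm}

\begin{theo}\label{adic}
Let $R$ be a reduced excellent ring which is $t$-adically complete for some $t\in R$. Set $A=R[1/t]$, let $h\in A$, and let $f$ be an analytic function on the open subset $U=\{h\neq0\}$ of $\Spa(A,A^\circ)$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item The function $f$ belongs to $A[1/h]$.
\item The zero-locus of $f$ is $V(J)\cap U$ for an ideal $J$ of $A$.
\end{enumerate}
\end{theo}

\begin{rema}\label{sharp}
If $\abs{k^\times}$ is dense, Theorem \ref{main} becomes false when quasi-affinoid equations are replaced by arbitrary bounded ones. Choose $b_i\in k$ with $0<\abs{b_i}<1$ and $\prod\abs{b_i}>0$, and integers $n_i$ with $\abs{b_i}^{n_i}\leq1/2$. The products
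\[g=\prod_{i\geq1}(1-S^i/b_i),\qquad f=\prod_{i\geq1}(1-S^i/b_i)^{n_i}\]
converge on the open unit disc and have the same zero-locus. The Gauss norm of radius $r$ of $g$ stays between $1$ and $\prod\abs{b_i}^{-1}$, while that of $f$ tends to infinity as $r\to1$. Hence $f$ is an unbounded invertible function on the curve $\{Tg(S)=1,\ \abs T\leq1,\ \abs S<1\}$.

The bounded function $g$ has infinitely many zeros, so condition (a) is not necessary for boundedness over such a field. Theorem \ref{jensen} below gives a necessary and sufficient condition.
\end{rema}

\subsection*{Strategy of the proof}
We shall deduce Theorem \ref{main} from a formula for the growth of a function about whose zeros nothing is assumed. Fix $\rho\in\{1,+\infty\}$. Let $D$ be the closed unit disc and $\Delta$ the open disc of radius $\rho$, and set $\Omega=D^m\times\Delta^n$, with coordinates $T_1,\dots,T_m,S_1,\dots,S_n$. For a closed analytic subspace $X$ of $\Omega$ and $0<r<\rho$ we set
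\[X_r=X\cap\{\abs{S_1}\leq r,\dots,\abs{S_n}\leq r\},\qquad M(f,r)=\max_{X_r}\abs f.\]

\begin{defi}
The subspace $X$ is \emph{tame} if for every $\nu\geq1$, every complete algebraically closed extension $L$ of $k$ and every closed subscheme $V$ of $\A^{\nu(m+n)}_L$, the space $X_L^\nu\cap V\an$ has finitely many isolated points.
\end{defi}

Quasi-affinoid spaces are tame with $\rho=1$, and principal Zariski-open subsets of strictly affinoid spaces are tame with $\rho=+\infty$ (Lemma \ref{tame}).

For a complete algebraically closed extension $K$ of $k$, let $\An_s$ be the annulus $\{s<\abs z<\rho\}$ over $K$, and let $\eta_r$ be its Gauss point of radius $r$. The ring $\mathscr R=\varinjlim_{s\to\rho}\OO(\An_s)$ is an integral domain. Curves are understood to be of pure dimension one. The two main steps are the following.

\begin{prop}[Ends of curves]\label{ends}
Let $F$ be a subfield of $\mathscr R$ containing $K(z)$. Let $C$ be a closed curve in $\An_s\times\A_K^{\ell,\mathrm{an}}$ which is finite over $\An_s$. Assume that each coordinate $y_i$ of $\A^\ell$ satisfies on $C$ a monic equation $\chi_i(y_i)=0$ with coefficients in $F\cap\OO(\An_s)$. Then, after increasing $s$, every irreducible component of $C$ has exactly one point above $\eta_r$ for every $r\in(s,\rho)$.
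\end{prop}

\begin{theo}[Jensen formula on tame spaces]\label{jensen}
Let $X\subset\Omega$ be tame and equidimensional. There exist $K$ as above, real numbers $0<s<r_0<\rho$, and finitely many reduced irreducible $K$-analytic curves $C_\alpha$, each with a $k$-morphism to $X$ and a finite flat morphism $z\colon C_\alpha\to\An_s$, such that for every $f\in\OO(X)$ and $r\in[r_0,\rho)$,
\[\log^+M(f,r)=\max_\alpha\mathsf N_\alpha(f,r)+O_f(1+\log^+r).\]
Here
\[\mathsf N_\alpha(f,r)=\frac1{\deg(C_\alpha/\An_s)}\sum_{\substack{x\in C_\alpha(K)\\ r_0<\abs{z(x)}<r}}\ord_x(f)\,\log\frac r{\abs{z(x)}},\]
where $\ord_x(f)=\dim_K\OO_{C_\alpha,x}/(f)$. We set $\mathsf N_\alpha(f,r)=0$ if $f$ vanishes identically on $C_\alpha$, and an empty maximum is $0$.
\end{theo}

\begin{comm}
The \emph{test curves} $C_\alpha$ do not depend on $f$. Consider the zeros $x$ of $f$ with $\abs{z(x)}>r_0$ on those test curves where $f$ is not identically zero. If $\rho=1$, then $f$ is bounded if and only if they satisfy the Blaschke condition
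\[\sum\ord_x(f)(1-\abs{z(x)})<+\infty.\]
If $\rho=+\infty$, then $f$ has polynomial growth if and only if they are finite in number. So even in the setting of Ducros's theorem the hypothesis can be weakened: on a principal open subset of an affinoid space, only the zeros on finitely many fixed curves matter.
\end{comm}

\subsection{About the proof of Proposition \ref{ends}}
The field $F$ plays the role of a Hardy field. Each of its non-zero elements has a dominant monomial, which defines a valuation of rank two. Ramification theory then reduces the problem to Galois covers whose group is a $p$-group, and for these we use the simple connectedness of $\mathbf P^1$. Covers of annuli and the associated rank two valuations have been studied by L\"utkebohmert \cite{Lut}, Huber \cite{Hub01} and Ramero \cite{Ram}.

\subsection{Quick overview of the other proofs}
For Theorem \ref{jensen} we show that the Shilov boundaries of all the $X_r$ lie on finitely many generic linear sections of $X$ of dimension at most one. Tameness implies that Proposition \ref{ends} applies to these sections, and taking norms reduces us to the classical Jensen formula. Restriction to generic lines or discs is already used by Cherry and Ye \cite{CY} on affine space, and by Ducros near a smooth boundary divisor. Here no product structure is available at the boundary, and Proposition \ref{ends} replaces it. Theorem \ref{main} follows by applying this analysis twice, with $\rho=+\infty$ and then with $\rho=1$.

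Theorem \ref{adic} has an independent proof. It uses expansions in powers of $1/h$ whose coefficients are as small as possible, in the spirit of Kedlaya's semiunit presentations \cite{Ked}.

\subsection{Structure of the paper}
Section \ref{reminders} collects the known results that we need and a few easy consequences. Section \ref{proofs} contains the proofs of the statements above.

\section{Reminders on analytic geometry}\label{reminders}

\subsection{General references}\label{dim}
Except in \ref{tate} and in the proof of Theorem \ref{adic}, we work with Berkovich spaces \cite{Ber90,Ber93}. See \cite[chapter 1]{Duc18} for dimension theory and \cite[\S\S4--5]{Duc09} for irreducible components and normalization. An \emph{isolated point} is an irreducible component of dimension $0$.

For $x\in X$, let $d_k(x)$ be the sum of the transcendence degree of $\widetilde{\hr x}$ over $\widetilde k$ and the rational rank of $\abs{\hr x^\times}/\abs{k^\times}$. Then $\dim X=\sup d_k(x)$. Hence the fiber of a morphism $X\to D^j$ over the Gauss point has dimension at most $\dim X-j$. If $X$ is of pure dimension $d$, a point with $d_k(x)=d$ lies in no nowhere dense Zariski-closed subset.

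Local dimension is preserved by ground field extension and by passing to an analytic domain. So if $X$ is tame, \emph{every zero-dimensional analytic domain of $X_L^\nu\cap V\an$ is finite}. This is how tameness will be used.

\subsection{Quasi-affinoid algebras}\label{qa}
Let $E$ be the ring of integers of a complete discretely valued subfield of $k$; we take $E=k^\circ$ if $k$ is discretely valued. (Any coefficient ring allowed in \cite{LR} would do.) The ring of \emph{separated power series} $\mathscr S_{m,n}(E,k)$ is the $k$-span of the union of the rings $B\langle T_1,\dots,T_m\rangle[\![S_1,\dots,S_n]\!]$. Here $B$ is obtained from $E[a_0,a_1,\dots]$, for a null sequence $(a_i)$ in $k^\circ$, by inverting the elements of absolute value $1$ and completing \cite[\S2.1]{LR}.

This ring contains $k\langle T\rangle[S]$, and is contained in $\mathscr S_{m,n}(E,L)$ for every complete extension $L$ of $k$. It equals $k\langle T\rangle$ if $n=0$, and $k\otimes_{k^\circ}k^\circ\langle T\rangle[\![S]\!]$ if $k$ is discretely valued. Its elements are bounded analytic functions on $\Omega$, with $\rho=1$. A \emph{quasi-affinoid algebra} is a quotient $A=\mathscr S_{m,n}(E,k)/I$, and the associated space is the closed subspace $X$ of $\Omega$ defined by $I$. We use two results of Lipshitz and Robinson.
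\begin{enumerate}[(1)]
\item The ring $\mathscr S_{m,n}(E,k)$ is noetherian \cite[\S2.2]{LR}.
\item If $k$ is algebraically closed, its maximal ideals correspond to the points $(a,b)\in\Omega(k)$, and its completion at such a point is $k[\![T-a,S-b]\!]$ \cite[\S\S4.1--4.2]{LR}.
\end{enumerate}
Assume that $k$ is algebraically closed. By (2), $A$ and $X$ have the same completed local rings at $k$-points. So if $I$ is prime, $X$ is of pure dimension $m+n-\mathrm{ht}\,I$, and every non-zero ideal of $A$ has a nowhere dense zero-locus in $X$.

\begin{lemm}\label{tame}
Quasi-affinoid spaces are tame. If $Y$ is a closed subspace of $D^m$ and $h\in\OO(Y)$, then $\{h\neq0\}$, embedded in $D^m\times\A^{1,\mathrm{an}}_k$ as the graph of $1/h$, is tame.
\end{lemm}

\begin{proof}
In the first case $X_L^\nu\cap V\an$ is quasi-affinoid over $L$. Its isolated points correspond to minimal primes of a noetherian ring by \ref{qa}. In the second case, clearing denominators in the equations of $V$ identifies the intersection with an open subset of a closed subspace of $Y_L^\nu$. The latter subspace is affinoid, so it has finitely many isolated points.
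\end{proof}

\subsection{Analytic functions on annuli}\label{annuli}
Let $a=\sum a_jz^j$ be a non-zero function on $\An_s$. We recall three consequences of the theory of Newton polygons, see \cite[\S2]{Che}. The number of zeros of $a$ on each circle depends only on the $\abs{a_j}$. If $a$ has no zeros, then $a=cz^j(1+u)$ with $c\in K^\times$ and $\abs u<1$ everywhere. Finally, given $r_0\in(s,\rho)$, there are real numbers $\lambda,\mu$ such that for $r\in[r_0,\rho)$,
\begin{equation}\label{classical}
\log\abs{a(\eta_r)}=\sum_{r_0<\abs w<r}\ord_w(a)\log\frac r{\abs w}+\lambda\log r+\mu.
\end{equation}

\begin{lemm}\label{split}
Let $Y\to\An_s$ be finite \'etale of degree $e$, and let $s<r<r'<\rho$. If $\eta_r$ and $\eta_{r'}$ both have $e$ preimages, then $Y$ is trivial over $\{r<\abs z<r'\}$.
\end{lemm}

\begin{proof}
By \cite[Thm.~3.4.1]{Ber93} the cover is trivial over neighborhoods of $\eta_r$ and $\eta_{r'}$. For small $\epsilon$ these contain $\{r<\abs z<r+\epsilon\}$ and $\{r'-\epsilon<\abs z<r'\}$. We can therefore glue the restriction of $Y$ to $\{r<\abs z<r'\}$ with trivial covers of $\{\abs z<r+\epsilon\}$ and $\{\abs z>r'-\epsilon\}\cup\{\infty\}$. The result is a finite \'etale cover of $\mathbf P^{1,\mathrm{an}}_K$. It is algebraic by GAGA, hence trivial.
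\end{proof}

\subsection{Reductions and Shilov boundaries}\label{shilov}
A morphism of strictly affinoid spaces is finite if and only if its reduction is finite \cite[6.3.5, Thm.~1]{BGR}. Let $W$ be strictly affinoid of pure dimension $d$. Its reduction $\widetilde W$ is of pure dimension $d$, and the Shilov boundary of $W$ is the preimage of the set of generic points of $\widetilde W$ \cite[Prop.~2.4.4]{Ber90}. It follows that if $(u_1,\dots,u_j)\colon W\to D^j$ is finite, then at each point $x$ of the Shilov boundary, $d$ of the residue classes $\widetilde{u_i(x)}$ are algebraically independent over $\widetilde k$.

\begin{prop}\label{extension}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item On a normal analytic space, every bounded analytic function on the complement of a nowhere dense Zariski-closed subset extends analytically.
\item If $k$ is discretely valued and $A$ is a reduced quasi-affinoid algebra, then $A$ is the ring of bounded analytic functions on the associated space.
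\end{enumerate}
\end{prop}

Assertion (1) is due to Bartenwerfer \cite[\S3]{Bar}; see \cite[Prop.~2.10]{Duc24} for the non-strict case. Assertion (2) is proved by Kappen and Martin in \cite[Appendix]{Mar}, extending de Jong's theorem \cite[Thm.~7.4.1]{dJ}.

\subsection{Tate rings}\label{tate}
Let $R$ be a noetherian ring, $t$-adically complete for a regular element $t$, and set $A=R[1/t]$. See \cite{Hub94} for the adic space $\Spa(A,A^\circ)$. Let $h\in R$. The open subset $U=\{h\neq0\}$ is the union of the rational subsets $U_n=\{\abs{t^n}\leq\abs h\}$. The ring $\OO(U_n)=A\langle t^n/h\rangle$ is obtained by inverting $t$ in the $t$-adic completion of $R[t^n/h]\subset A[1/h]$. It is thus of the same type as $A$, and flat over $A[1/h]$.

Every prime $\mathfrak p$ of $A$ is the support of a point of $\Spa(A,A^\circ)$. To see this, localize $R/(\mathfrak p\cap R)$ at a prime minimal over $t$, and dominate the result by a discrete valuation ring. Together with flatness, this shows that
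\begin{equation}\label{faithful}
M\longrightarrow\prod_nM\otimes_{A[1/h]}\OO(U_n)\quad\text{is injective}
\end{equation}
for every $A[1/h]$-module $M$. In particular $A[1/h]\subset\OO(U)$.

Set $\norm a=\inf\{2^{-n}:a\in t^nR\}$. Let $\mathscr E$ be the ring of series $F=\sum_{i\geq0}a_ix^i$ over $A$ such that $\norm F_\lambda:=\sup\norm{a_i}\lambda^i$ is finite for all $\lambda>0$. We have exact sequences
\[0\to A\langle t^nx\rangle\xrightarrow{1-hx}A\langle t^nx\rangle\to\OO(U_n)\to0.\]
The transition maps between the Banach rings $A\langle t^nx\rangle$ have dense image, so the Mittag-Leffler theorem gives $\OO(U)=\mathscr E/(1-hx)$. Under this identification $A[1/h]$ is the image of $A[x]$.

\section{The proofs}\label{proofs}

\subsection{Proof of Proposition \ref{ends}}
The integral closure of $F$ in the domain $\mathscr R$ is a field, so we may assume that $F$ is integrally closed in $\mathscr R$. Let $p$ be the characteristic exponent of $\widetilde K$.

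\subsubsection{}\label{hensel}
Let $F^\circ$ be the set of $a\in F$ such that $\abs a\leq1$ on $\An_s$ for $s$ close enough to $\rho$. By \ref{annuli}, every element of $F^\times$ is of the form $cz^j(1+u)$ with $\abs u<1$ on some $\An_s$. Hence $F^\circ$ is a valuation ring of $F$, and its maximal ideal $\mathfrak m$ is defined by the condition $\abs a<1$ on some $\An_s$. Its residue field is $\widetilde K$, and
\[F^\times=K^\times\cdot z^{\Z}\cdot(1+\mathfrak m).\]

The ring $F^\circ$ is henselian. Indeed, let $\chi$ be a monic polynomial over $F^\circ$, and let $a\in K^\circ$ lift a simple root of its reduction. On some $\An_s$ the coefficients of $\chi$ are bounded by $1$, and we have $\abs{\chi(a)}<1$ and $\abs{\chi'(a)}=1$. On each closed subannulus Newton's method yields a unique root $b$ with $\abs{b-a}<1$. These roots glue to an element of $\mathscr R$, which is integral over $F$ and so belongs to $F$.

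\subsubsection{}\label{galois}
Let $F'$ be a finite Galois extension of $F$, with group $G$. For $s$ close to $\rho$, the algebra $F'\otimes_F\mathscr R$ comes from a $G$-torsor $Y\to\An_s$. The number of connected components of $Y$ over $\An_s$ is non-decreasing in $s$ and bounded, so we may assume that it no longer varies. Let $Y_0$ be a component. We claim that \emph{$Y_0$ has only one point above $\eta_r$ for all $r$ close to $\rho$.}

The field $F$ is henselian with algebraically closed residue field. Therefore $G$ has a normal $p$-subgroup $P$, trivial if $p=1$, such that $G/P$ is abelian of order $e$ prime to $p$ \cite[\S5.3]{EP}. Since $K^\times$ and $1+\mathfrak m$ are $e$-divisible, Kummer theory gives $F'^P=F(z^{1/e})$. So $Y/P$ is, after increasing $s$, the annulus with coordinate $z^{1/e}$. It has a single point above $\eta_r$, namely its Gauss point of radius $r^{1/e}$. The cover $Y_0\to Y/P$ is Galois under a subgroup $P_0$ of $P$.

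Suppose that $Y_0$ has several points above $\eta_r$. They form one $P_0$-orbit. The stabilizer of one of them is a proper subgroup of the $p$-group $P_0$, hence lies in a normal subgroup $H$ of index $p$. Then $Y_0/H$ has $p$ points above $\eta_r$.

If the claim were false, one and the same $H$ would occur for an increasing sequence $r_i\to\rho$. By Lemma \ref{split}, $Y_0/H\to Y/P$ would be trivial over each $\{r_1<\abs z<r_i\}$, hence over $\An_{r_1}$. This contradicts the connectedness of $Y_0$ over $\An_{r_1}$.

\subsubsection{}
Choose a power $q$ of the characteristic exponent of $K$ such that the $q$-th powers of all roots of the $\chi_i$ are separable over $F$. Apply \ref{galois} to the Galois extension which they generate. After increasing $s$, the $q$-th powers of the roots of $\chi_i$ define analytic functions $\beta_{ij}$ on $Y_0$, and $Y_0$ has one point above each $\eta_r$.

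The map $\Phi(z,y)=(z,y_1^q,\dots,y_\ell^q)$ is injective on $\An_s\times\A_K^{\ell,\mathrm{an}}$. As $Y_0\to\An_s$ is finite and surjective, $\Phi(C)$ is covered by the images of the finitely many morphisms
\[(z,\beta_{1j_1},\dots,\beta_{\ell j_\ell})\colon Y_0\to\An_s\times\A_K^{\ell,\mathrm{an}}.\]
These morphisms are finite, so their images are Zariski-closed. An irreducible component of $C$ is therefore mapped by $\Phi$ into one of the images, and has at most one point above $\eta_r$. It has at least one, because it is a curve finite over $\An_s$. \qed

\medskip
We shall obtain Theorem \ref{jensen} from the following more precise statement.

\begin{prop}\label{test}
Assume that $k$ is algebraically closed and that $\abs{k^\times}=\R_+^\times$. Let $X\subset\Omega$ be tame of pure dimension $d$. There exist a finite subset $\Sigma$ of $X$ and data $K,s,r_0,C_\alpha$ of the kind described in Theorem \ref{jensen}, such that $C_\alpha$ has a single point $x_\alpha(r)$ above $\eta_r$ for each $r\in(s,\rho)$, and such that the following holds. For $r\in[r_0,\rho)$, let $\Gamma_r\subset X$ consist of $\Sigma$ and the images of the points $x_\alpha(r)$.
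\begin{enumerate}[\upshape(1)]
\item One has $\Gamma_r\subset X_r$. If $X'\to X$ is finite and $X'$ is of pure dimension $d$, the Shilov boundary of the preimage $X'_r$ of $X_r$ lies above $\Gamma_r$.
\item A nowhere dense Zariski-closed subset $Z$ of $X$ is disjoint from $\Gamma_r$. If $Z$ is moreover tame, its preimage in each $C_\alpha$ is finite.
\item Every irreducible component of $X$ meets $X_{r_0}$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{test}}
Let $\Sigma$ be the union of the fibers over the Gauss point of the maps $X\to D^d$ given by $d$ of the coordinates $T_i$. These fibers have dimension at most $0$ by \ref{dim}. After a ground field extension they are of the form $X_L\cap V\an$, so $\Sigma$ is finite. If $d=0$ then $\Sigma=X$ and no curve is needed. We now assume $d\geq1$.

\subsubsection{}\label{slices}
For $1\leq j\leq n$, let $X^{(j)}$ be the analytic domain of $X$ where $S_j\neq0$ and $\abs{S_i}\leq\abs{S_j}$ for all $i$. Set $z=S_j$, and let $y_1,\dots,y_\ell$ be the functions $T_i$ and the functions $S_i/S_j$ for $i\neq j$. They identify $X^{(j)}$ with a closed subspace of $\{0<\abs z<\rho\}\times D^\ell$.

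Let $\gamma$ be the Gauss point of $D^{d-1}$, and let $K$ be the completion of an algebraic closure of $\hr\gamma$. Each choice of $d-1$ of the $y_i$ gives a map $X^{(j)}\to D^{d-1}$. Take its fiber over $\gamma$, extend scalars to $K$, and pass to the reduced structure. We call the finitely many spaces $C$ obtained in this way the \emph{slices}. Each has dimension at most $1$. Up to nilpotents it is an analytic domain of $X_K\cap V\an$ for an affine linear subspace $V$.

Let $X'\to X$ be as in (1), and let $x\in X$ be the image of a point of the Shilov boundary of $X'_r$. Choose $c\in k$ with $\abs c=r$. By \ref{shilov}, $d$ of the functions $T_i,S_i/c$ have algebraically independent residue classes at $x$. If they are all among the $T_i$, then $x\in\Sigma$. Otherwise one of them is some $S_j/c$. Then $x\in X^{(j)}$, and the residue classes of $z/c$ and of $d-1$ of the $y_i$ are algebraically independent. So $x$ is the image of a point of a slice lying above $\eta_r$.

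Conversely, the image $x$ of any point of a slice above $\eta_r$ lies in $X_r$ and satisfies $d_k(x)=d$. The latter equality also holds on $\Sigma$.

\subsubsection{}\label{finite}
Let $C$ be a slice. We show that \emph{for $s$ close to $\rho$, the part of $C$ above $\An_s$ is finite and flat over $\An_s$.}

By tameness $C$ has finitely many isolated points. The fiber of each $y_i\colon C\to D_K$ over the Gauss point has dimension at most $0$, so it is finite too, again by tameness. Choose $s$ larger than the values of $\abs z$ at all these points, and replace $C$ by its part above $\An_s$.

The preimage $W\subset C$ of a closed subannulus $B$ of $\An_s$ is closed in $B\times D_K^\ell$, so $\widetilde W$ is finite over $\widetilde B\times\A^\ell$. The complement of the Gauss point in $D_K$ is the disjoint union of the open residue discs. Hence $y_i$ maps each connected component of $W$ into one of these discs, and $\widetilde y_i$ is locally constant on $\widetilde W$. So $\widetilde W$ is finite over $\widetilde B$, and $W$ is finite over $B$ by \ref{shilov}. Flatness follows because $C$ is reduced and has no isolated point.

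\subsubsection{}\label{hardy}
We may discard $C$ if it is empty. Otherwise let $e$ be its degree over $\An_s$, and let $\chi_i$ be the characteristic polynomial of $y_i$. Let $\Lambda\subset\OO(\An_s)$ be the $K[z]$-algebra generated by the coefficients of the $\chi_i$. We claim that \emph{every non-zero $a\in\Lambda$ has finitely many zeros.}

For $w\in\An_s(K)$, let $x_1,\dots,x_e$ be the points of $C$ above $w$, repeated according to multiplicity. The roots of $\chi_i$ at $w$ are $y_i(x_1),\dots,y_i(x_e)$. So there is a polynomial $\Theta$ over $K$, independent of $w$, with
\[a(w)=\Theta(w,y(x_1),\dots,y(x_e)).\]
We view $\Theta$ as a function on the $e$-fold fiber power $C^{[e]}$ of $C$ over $\An_s$. This space is finite and flat over $\An_s$, hence is a curve with finitely many irreducible components.

Suppose that $a$ has infinitely many zeros, and let $a_\nu z^\nu$ be a non-zero term of its Laurent series. By \ref{annuli}, $a-\epsilon z^\nu$ has infinitely many zeros for every $\epsilon\in K$ with $\abs\epsilon<\abs{a_\nu}$. So does the function $\Theta-\epsilon z^\nu$ on $C^{[e]}$. It vanishes identically on a given irreducible component for at most one value of $\epsilon$. For suitable $\epsilon$ its zero-locus is therefore infinite and zero-dimensional. But after clearing denominators, this zero-locus is up to nilpotents an analytic domain of $X_K^e\cap V\an$ for some closed subscheme $V$. This contradicts tameness and proves the claim.

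\subsubsection{}
By \ref{hardy}, the non-zero elements of $\Lambda$ are invertible in $\mathscr R$. Proposition \ref{ends} thus applies to every slice, with $F=\mathrm{Frac}\,\Lambda$. Choose $s$ suitable for all slices, and let the $C_\alpha$ be the reduced irreducible components of their parts above $\An_s$. Choose $r_0\in(s,\rho)$ with $\Sigma\subset X_{r_0}$. Assertion (1) and the first part of (2) follow from \ref{slices}.

Let $Z$ be as in (2). Its preimage in the part of a slice above $\An_s$ contains no $x_\alpha(r)$, so it has dimension at most $0$. It is an analytic domain of $Z_K\cap V\an$, hence is finite if $Z$ is tame.

Finally, let $Y$ be an irreducible component of $X$. It meets $X_r$ for some $r\geq r_0$, so it meets $\Gamma_r$ by (1) applied to $Y\to X$. If it meets $\Sigma$, it meets $X_{r_0}$. Otherwise its preimage in some $C_\alpha$ contains the non-rigid point $x_\alpha(r)$, and is thus the whole of $C_\alpha$. Then $Y$ contains the image of $x_\alpha(r_0)$. This proves (3). \qed

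\subsection{Proof of Theorem \ref{jensen}}
A ground field extension preserves tameness, equidimensionality and $M(f,r)$. We may therefore apply Proposition \ref{test}, which gives $M(f,r)=\max_{\Gamma_r}\abs f$.

Let $f$ be any non-zero analytic function on $C_\alpha$, and let $a\in\OO(\An_s)$ be its norm. Since $x_\alpha(r)$ is the only point above $\eta_r$,
\[\abs{a(\eta_r)}=\abs{f(x_\alpha(r))}^{\deg(C_\alpha/\An_s)}\neq0.\]
Moreover $\ord_w(a)=\sum_{z(x)=w}\ord_x(f)$. By \eqref{classical} there are real numbers $\lambda,\mu$ with
\begin{equation}\label{exact}
\log\abs{f(x_\alpha(r))}=\mathsf N_\alpha(f,r)+\lambda\log r+\mu\qquad(r_0\leq r<\rho).
\end{equation}
As $\Sigma$ is finite and $\mathsf N_\alpha\geq0$, the theorem follows by taking the maximum over $\Gamma_r$. \qed

\begin{rema}\label{slow}
Call a function $f$ on $C_\alpha$ \emph{slow} if $\abs{f(x_\alpha(r))}=O(r^N)$ for some $N$ as $r\to\rho$. For $\rho=1$ this means that it is bounded along the points $x_\alpha(r)$. By \eqref{exact}, a function with finitely many zeros is slow. So is any divisor $f$ of a non-zero slow function $\phi$, because $\mathsf N_\alpha(f,r)\leq\mathsf N_\alpha(\phi,r)$.

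All this persists if $s$ and $r_0$ are increased. The curve $C_\alpha$ remains irreducible, since it has only one point above $\eta_r$.
\end{rema}

\subsection{Proof of Theorem \ref{main}}
In case (b), let $\phi$ be a moderate multiple of $f$ with nowhere dense zero-locus.

\subsubsection{}
After a ground field extension we may assume that $k$ is algebraically closed with $\abs{k^\times}=\R_+^\times$. For each $i$, adjoin a variable $w_i$ and the equation $h_iw_i=g_i$. We take $w_i$ in the closed unit disc if $\bowtie_i$ is $\leq$, and in the open one otherwise. This gives a quasi-affinoid space whose open subset $\{h\neq0\}$ is isomorphic to $U$. So we may assume that $U=\{h\neq0\}$.

The space $X$ is the union of the finitely many $V(\mathfrak p)$, for $\mathfrak p$ a minimal prime of $A$. By \ref{qa} each $V(\mathfrak p)$ has a dense subset which is open in $X$. Hence (b), like (a), is inherited by $V(\mathfrak p)$. We may thus assume that $A$ is a domain, so that $X$ is of pure dimension $d$. There is nothing to prove if $h=0$, or if (a) holds with $J=0$. Otherwise $V(h)$ and, in case (a), $V(J)$ are nowhere dense.

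\subsubsection{}\label{local}
Fix $r<1$. After rescaling, $X_r$ is a closed subspace of $D^{m+n}$. By Lemma \ref{tame}, $1/h$ embeds $U\cap X_r$ as a tame subspace of $D^{m+n}\times\A^{1,\mathrm{an}}_k$. Apply Proposition \ref{test} to it, with $\rho=+\infty$.

In case (a), the zero-locus of $f$ is tame by the same lemma, so $f$ has finitely many zeros on each test curve. In case (b), $\phi$ is non-zero and slow on each test curve. In both cases $f$ is slow on all of them by Remark \ref{slow}. By Proposition \ref{test}~(1), $\abs f$ grows at most polynomially in $1/\abs h$. Hence $h^{N(r)}f$ is bounded on $U\cap X_r$ for some integer $N(r)\geq0$.

\subsubsection{}\label{uniform}
We next make the exponent independent of $r$. Let $X'$ be the normalization of $X$. By \ref{local} and Proposition \ref{extension}~(1), $h^{N(r)}f$ extends analytically to $X'_r$ for every $r$. So $f$ is meromorphic on $X'$.

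The space $V(h)\subset X$ is tame, and is empty or of pure dimension $d-1$. By Proposition \ref{test}~(3), all its irreducible components meet $X_{r_1}$ for some $r_1<1$. Set $N=N(r_1)$.

Since $X'$ is normal, the polar locus of $h^Nf$ in $X'$ is of pure dimension $d-1$. It lies above $V(h)$. Each of its irreducible components therefore maps onto an irreducible component of $V(h)$, and so meets $X'_{r_1}$. But $h^Nf$ has no pole on $X'_{r_1}$. Hence the polar locus is empty, and $h^Nf$ is analytic on $X'$.

\subsubsection{}
Now apply Proposition \ref{test} to $X$, with $\rho=1$. By (2) we have $\Gamma_r\subset U$. By (1) and \ref{uniform},
\[\sup_{U\cap X_r}\abs{h^Nf}=\max_{\Gamma_r}\abs{h^Nf}\qquad(r_0\leq r<1).\]
By (2) again, $h$ has finitely many zeros on each test curve. After increasing $s$ and $r_0$, these curves map into $U$, and $h$ and $h^{-1}$ are slow on them.

In case (a), $f$ has finitely many zeros on each test curve, because $V(J)$ is tame. In case (b), $\phi$ is non-zero on each of them, and it is slow because it is moderate. So $f$ is slow by Remark \ref{slow}. The right-hand side above thus remains bounded as $r\to1$, and $f$ is moderate. \qed

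\subsection{Proof of Corollary \ref{cor}}
Cover $\mathfrak X$ by finitely many affine open subsets $\mathrm{Spf}\,B$. The generic fiber of $\mathrm{Spf}\,B$ is the space associated with the quasi-affinoid algebra $B\otimes_{k^\circ}k$. So (iii)$\Rightarrow$(ii) follows from Theorem \ref{main} with $U=X$ and $h=1$, without any reducedness assumption.

Assume that $\mathfrak X_\eta$ is reduced. Then $B\otimes_{k^\circ}k$ is reduced for every affine open subset $\mathrm{Spf}\,B$, because it embeds into the ring of analytic functions on the generic fiber. By Proposition \ref{extension}~(2), a bounded function is a global section of $\OO_{\mathfrak X}\otimes_{k^\circ}k$. As $\mathfrak X$ is noetherian, this gives (ii)$\Rightarrow$(i). Finally, if (i) holds then $cf$ comes from $\OO(\mathfrak X)$ for some $c\in k^\times$, and it defines a closed formal subscheme as in (iii). \qed

\subsection{Minimal expansions}\label{minimal}
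We now prepare the proof of Theorem \ref{adic}. Keep the notation of \ref{tate}, and assume that $h$ is a regular element. By the Artin--Rees lemma there is $c>0$ such that $\norm{ha}\geq c\norm a$ for all $a\in A$. A bar denotes the image in $\bar A=A/hA$. We equip $\bar A$ with the norm defined by the image $\bar R$ of $R$.

Let $G=(1-hx)Q$ with $Q\in\mathscr E$, and let $\lambda>1/c$. Then $\norm G_\lambda=\norm{hxQ}_\lambda\geq c\lambda\norm Q_\lambda$, and $\bar G=\bar Q$. Hence
\begin{equation}\label{key}
\norm G_\lambda\geq c\lambda\norm{\bar G}_\lambda\qquad\text{for all }G\in(1-hx)\mathscr E\text{ and }\lambda>1/c.
\end{equation}

Call $\sum a_ix^i\in\mathscr E$ \emph{minimal} if $\norm{a_i}=\norm{\bar a_i}$ for all $i\geq1$. We claim that \emph{every $f\in\OO(U)$ is represented by a minimal series.}

Choose in $R$ a system of representatives of $\bar R/t\bar R$ containing $0$. Expansion in powers of $t$ with these digits gives an isometric set-theoretic section $\sigma\colon\bar A\to A$ with $\sigma(0)=0$. The map $\delta(a)=(a-\sigma(\bar a))/h$ is $c^{-1}$-Lipschitz, and $\delta(0)=0$. Let $F=\sum a_ix^i$ represent $f$. For $\lambda>1/c$ the map
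\[\sum_{i\geq0}q_ix^i\longmapsto\sum_{i\geq1}\delta(a_i+q_i)x^{i-1}\]
is a contraction of the complete space of series with $\norm{q_i}\lambda^i\to0$. Its fixed point $Q$ does not depend on $\lambda$, by uniqueness, so $Q\in\mathscr E$. For $i\geq1$ the $i$-th coefficient of $F+(1-hx)Q$ is $\sigma(\bar a_i+\bar q_i)$. This series is therefore minimal, which proves the claim.

\begin{lemm}\label{core}
In the situation of \ref{minimal}, let $f\in\OO(U)$.
\begin{enumerate}[\upshape(1)]
\item Let $R'$ be a $t$-adically complete noetherian $R$-algebra in which $t$ and $h$ are regular, and set $A'=R'[1/t]$. Assume that the norm of $\bar A$ is equivalent to the pull-back of that of $A'/hA'$. If the pull-back of $f$ belongs to $A'[1/h]$, then $f\in A[1/h]$.
\item Assume that $\bar A$ is a field whose norm is equivalent to an absolute value. If $f$ is invertible, then $f\in A[1/h]$.
\end{enumerate}
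\end{lemm}

\begin{proof}
Let us prove (1). Let $F$ be a minimal series representing $f$, and suppose that it is not a polynomial. Its image $F'=\sum a'_ix^i$ satisfies $\norm{a'_i}\leq C\norm{\bar a'_i}$ for $i\geq1$, with $C$ independent of $i$, and infinitely many $\bar a'_i$ are non-zero. By hypothesis $G=F'-P$ is divisible by $1-hx$ for some $P\in A'[x]$. For large $\lambda$ the norm $\norm G_\lambda$ is attained at a positive index larger than $\deg P$. So $0<\norm G_\lambda\leq C\norm{\bar G}_\lambda$, which contradicts \eqref{key} over $A'$.

Let us prove (2). We first arrange that $1/f$ is represented by a series $F_1$ with
\[\bar F_1\neq0\quad\text{and}\quad\norm{F_1}_\lambda=O(\norm{\bar F_1}_\lambda)\quad(\lambda\to\infty).\]
If $1/f\notin A[1/h]$, a minimal series will do. Otherwise, multiplying $f$ by a power of $h$, we may assume that $1/f=b\in A$. If $b$ belonged to $\bigcap h^iA$, Krull's theorem would give $(1-ha)b=0$ for some $a\in A$. As $b$ is invertible on $U$, we would get $ha=1$ by \eqref{faithful}, which is impossible. Multiplying again by a power of $h$, we may thus assume $\bar b\neq0$, and we take $F_1=b$.

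Let $F$ be a minimal series representing $f$, and suppose that it is not a polynomial. Then $\norm F_\lambda=\norm{\bar F}_\lambda$ for large $\lambda$, and this tends to infinity. The Gauss norms attached to an absolute value are multiplicative. Hence $\norm{\bar F\bar F_1}_\lambda\to\infty$ and $\norm{FF_1}_\lambda=O(\norm{\bar F\bar F_1}_\lambda)$. The series $G=FF_1-1$ is divisible by $1-hx$, and it contradicts \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{adic}}
Only (ii)$\Rightarrow$(i) needs a proof. Replacing $R$ by its image in $A$ and multiplying $h$ by a power of $t$, we may assume that $t$ is regular and that $h\in R$. We use the standard properties of excellent rings listed in \cite[7.8.3]{EGA}.

\subsubsection{}
The normalization $R'$ of $R$ is finite over $R$; set $A'=R'[1/t]$. The ring of functions on the preimage of $U_n$ is $\OO(U_n)\otimes_AA'$, and it contains $\OO(U_n)$. Suppose that the pull-back of $f$ is an element $a'$ of $A'[1/h]$. Then \eqref{faithful}, applied to $A'[1/h]/A[1/h]$, shows that $a'\in A[1/h]$, and $f=a'$.

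We may therefore assume that $R$ is a normal domain and that $h\neq0$. The rings $\OO(U_n)$ are reduced by excellence, and each of their primes is the support of a point. So $f=0$ if $J=0$. Otherwise we choose a non-zero $g\in J$. From now on we only use that $f$ has no zero outside $V(g)$.

\subsubsection{}
We reduce to complete local rings of dimension two. Let $\mathscr P$ be the set of height one primes of $R$ containing $h$ but not $t$. Let $\mathscr Q$ be the finite set of primes which are minimal over $\mathfrak p+tR$ for some $\mathfrak p\in\mathscr P$. They have height two, since $R$ is a catenary domain.

Call a finite $R$-module $M$ without $t$-torsion \emph{good} if the kernel of
\[M[1/t]/M\longrightarrow\bigoplus_{\mathfrak q\in\mathscr Q}(M[1/t]/M)_{\mathfrak q}\]
is killed by a power of $t$. An extension of good modules is good, because $M\mapsto M[1/t]/M$ preserves short exact sequences of modules without $t$-torsion. A submodule $M'$ of a good module $M$ is good, because $(M'[1/t]\cap M)/M'$ is killed by a power of $t$.

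For $\mathfrak p\in\mathscr P$, the normalization $B$ of $R/\mathfrak p$ is good. Indeed, it is finite over $R$, and it is the intersection of $B[1/t]$ with its localizations at the height one primes containing $t$. These primes lie above $\mathscr Q$, since $R$ is universally catenary. So the kernel above is zero for $B$.

Each quotient $\mathfrak p^{(i)}/\mathfrak p^{(i+1)}$ of symbolic powers is torsion-free of rank one over $R/\mathfrak p$, hence embeds into $B$. Thus every $R/\mathfrak p^{(e)}$ is good. Now $\bar R$ embeds into $\bigoplus_{\mathfrak p\in\mathscr P}R/\mathfrak p^{(e_{\mathfrak p})}$, where $e_{\mathfrak p}$ is the order of $h$ along $\mathfrak p$. Hence $\bar R$ is good.

By faithful flatness of $R_{\mathfrak q}\to\widehat{R_{\mathfrak q}}$, this means that $\prod_{\mathfrak q\in\mathscr Q}\widehat{R_{\mathfrak q}}$ satisfies the assumption on norms in Lemma \ref{core}~(1). The rings $\widehat{R_{\mathfrak q}}$ are normal by excellence. So we may assume that $R$ is a complete normal local domain of dimension two, with $t$ in its maximal ideal.

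\subsubsection{}
Now $A$ is a Dedekind domain and $\bar A$ is artinian. Let $\mathfrak n$ be a maximal ideal of $A$ containing $h$. Then $A/\mathfrak n$ is the fraction field of a complete one-dimensional local domain, so its norm is equivalent to a discrete absolute value.

Choose $\tau\in\mathfrak n\cap R$ and $b\in R\setminus\mathfrak n$ such that, in $A[1/b]$, the element $\tau$ generates $\mathfrak n$ and both $g$ and $h$ are units times powers of $\tau$. The element $b$ is invertible in the local factor $\bar A_{\mathfrak n}$ of $\bar A$, and nilpotent in the other factors. Choose $N$ such that $t^N/b$ is power-bounded in $\bar A_{\mathfrak n}$, and set $A^{(\mathfrak n)}=A\langle t^N/b\rangle$. The elements $h$ and $\tau$ are regular in $A^{(\mathfrak n)}$ by flatness. We have isomorphisms of topological rings
\[A^{(\mathfrak n)}/(h)\simeq\bar A_{\mathfrak n},\qquad A^{(\mathfrak n)}/(\tau)\simeq A/\mathfrak n.\]

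In the adic spectrum of $A^{(\mathfrak n)}$, the function $f$ has no zero on $\{\tau\neq0\}=\{h\neq0\}$, so it is invertible there. By Lemma \ref{core}~(2), applied with $\tau$ in place of $h$, it belongs to $A^{(\mathfrak n)}[1/\tau]=A^{(\mathfrak n)}[1/h]$. Finally $\bar A\to\prod_{\mathfrak n}A^{(\mathfrak n)}/(h)$ is an isomorphism of topological rings. Lemma \ref{core}~(1), applied with $A'=\prod_{\mathfrak n}A^{(\mathfrak n)}$, gives $f\in A[1/h]$. \qed

\end{document}
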